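\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[subsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frf}{\mathfrak{f}}
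\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\WF}{{}^{K}\mathrm{WF}}
\newcommand{\lr}[1]{(\!(#1)\!)}

\title{Sommers duality and the closure order on unramified nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over $K$, where $K$ is $\CC\lr{t}$ or the maximal unramified extension of a $p$-adic field with $p$ large. We prove that Sommers duality, from nilpotent $G(K)$-orbits to nilpotent orbits of the dual group, reverses the closure order. This was conjectured by Okada. We give applications to cyclically graded Lie algebras and to wavefront sets.
\end{abstract}

\maketitle
\tableofcontents

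\section{Introduction}

\subsection{Unramified nilpotent orbits}
Let $G$ be a connected reductive group over a $p$-adic field $k$, split over the maximal unramified extension $K$ of $k$. For large $p$, the nilpotent $G(K)$-orbits in $\frg(K)$ form a finite set $\cN(K)$, partially ordered by inclusion of closures in the valuation topology. Okada \cite{O} attaches to $\cO\in\cN(K)$ a pair $(\OO,C)$, where $\OO$ is the geometric orbit containing $\cO$ and $C$ is a conjugacy class in the component group of a centralizer. Sommers duality \cite{S} sends such a pair to a nilpotent orbit of the dual group. This gives a map
\[
d_S:\cN(K)\to\cN^\vee ,
\]
and it is conjectured in the introduction of \cite{O} that $d_S$ reverses order.

The conjecture comes from the study of wavefront sets, which consist of maximal orbits for the closure order. This order cannot be replaced by the geometric one, even for $\mathrm{Sp}_4(k)$ \cite{T}. Since it is hard to compute, Okada substitutes a preorder modelled on that of Achar \cite{A}, for which $d_S$ reverses order by definition. The resulting \emph{canonical unramified wavefront set} is computed for many representations in \cite{CMO}. The conjecture is what is needed to read this invariant off the local character expansion. When the two orbits are lifted from comparable orbits of one reductive quotient, the required inequality follows from the theory of cells (Corollary \ref{c:mono}). To our knowledge the general case has remained open.

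Yang and Yun \cite{YY} study a loop Lie algebra together with a semilinear automorphism $\theta$ of finite order, and describe its fixed points and eigenspaces through multiplicity spaces. For Moy--Prasad filtrations this point of view also appears in \cite{RY}. The algebra $\frg(K)$ is the fixed algebra of many such $\theta$. Each nilpotent orbit contains a constant loop for one of them.

\subsection{Convention}
From now on $K$ is either $\CC\lr{t}$, or the maximal unramified extension of a $p$-adic field with $p$ sufficiently large as in \cite{O}. Let $\varpi$ be a uniformizer and $\frf$ the residue field. Let $G$ be a split connected reductive group, with split maximal torus $T$, roots $\Phi$, Weyl group $W$ and Chevalley basis $(X_\alpha)$. Let $\cN^\vee$ be the set of nilpotent orbits of the complex dual group $G^\vee$.

We identify the posets of nilpotent orbits over $\frf$, $\overline K$ and $\CC$ in the usual way, and we often let an element stand for its orbit. The letter $d$ denotes Lusztig--Spaltenstein duality between $\frg$ and $\frg^\vee$, in either direction. It reverses order, and $d(d(\OO))\ge\OO$.

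Levi subgroups always contain $T$. Objects attached to a Levi subgroup $L$ carry the index $L$. Saturation $\Sat$ and induction $\Ind$ of nilpotent orbits from a Levi subalgebra both preserve order.

We write $E(\OO)$ for the Springer representation of $\OO$ with trivial local system, normalized so that the regular orbit gives the trivial representation. For an irreducible representation $E$ of $W$, we write $\supp(E)\in\cN^\vee$ for the orbit attached to $E$ by the Springer correspondence of $G^\vee$. Truncated induction is denoted by $j$.

\subsection{The setup and the main result}\label{ss:setup}
Let $\cA=X_*(T)\otimes\RR$. For $y\in\cA$ put $\Phi_y=\{\alpha\in\Phi\mid\alpha(y)\in\ZZ\}$, and let $W_y\subset W$ be its Weyl group. Let $G_y$ be the connected reductive subgroup of $G_\frf$ containing $T$ with roots $\Phi_y$, and let $\frg_y$ be its Lie algebra.

For nilpotent $x\in\frg_y$, let $F_x$ be the special representation of $W_y$ attached to the Lusztig--Spaltenstein dual of $x$ in $\frg_y$. Following \cite{S}, define $D(y,x)\in\cN^\vee$ by
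\begin{equation}\label{eq:D}
E(D(y,x))=j_{W_y}^W F_x .
\end{equation}
The pair $(y,x)$ lifts to an orbit $\cL_y(x)\in\cN(K)$. Every orbit arises in this way, and $d_S(\cL_y(x))=D(y,x)$; see \S\ref{ss:lift}.

Theorem \ref{th:main} proves the conjecture for every $G$:
\[
\cO'\le\cO\quad\Longrightarrow\quad d_S(\cO')\ge d_S(\cO).
\]
It also describes the closed set $\{\cO\mid d_S(\cO)\ge\OO^\vee\}$ by parabolic induction whenever $\OO^\vee$ is not distinguished.

The proof does not compute the closure order. It rests on two reductions to Levi subgroups. The first applies when $d_S(\cO)$ is not distinguished. The second applies when $\cO'$ meets a proper Levi subalgebra, and it works by moving the point $y$. If neither applies, then $\cO'$ is too large to lie strictly below $\cO$. Only this last step depends on the type of $G$.

The statements involving a single $\frg_y$ are proved in \S\ref{s:finite}, and the theorem in \S\ref{s:general}. In \S\ref{s:app} we obtain an order-reversing map on the nilpotent orbits of any inner cyclic grading, and we draw the consequence for wavefront sets.

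\subsection{Examples of the setup}
\begin{enumerate}
\item For $y=0$ we have $\frg_y=\frg(\frf)$ and $D(0,x)=d(x)$.
\item Let $G=\mathrm{Sp}_4$. The orbit of Jordan type $(2,2)$ with anisotropic binary form is lifted only from $\Phi_y=A_1\times A_1$, and the regular orbits only from $\Phi_y=\Phi$. The former lies in the closure of the latter, by the computation in \cite[\S2]{T}. So a closure relation need not be visible in any single $\frg_y$.
\item Let $G$ be of type $G_2$. Three orbits in $\cN(K)$ lie in the subregular geometric orbit. They are lifted from $\Phi_y=G_2$, $A_1\times\widetilde A_1$ and $A_2$, and their duals are $G_2(a_1)$, $\widetilde A_1$ and $A_1$.
\end{enumerate}

\section{Finite case}\label{s:finite}

\subsection{The problem}
In this section we study how $D(y,x)$ varies with $x$, and how it interacts with parabolic subalgebras. The field $K$ plays no role. We first recall the results that we use.

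\subsection{Springer representations}
Let $e\in\OO^\vee$, and let $\cB_e$ be its Springer fiber.
\begin{enumerate}
\item[(S1)] Every constituent $E$ of $H^*(\cB_e)$ has $\supp(E)\ge\OO^\vee$. If $\OO_1^\vee\ge\OO^\vee$, then $E(\OO_1^\vee)$ is a constituent \cite{BoM}.
\item[(S2)] If $e$ lies in a Levi subalgebra $\frl^\vee$, then $H^*(\cB_e)\cong\Ind_{W_L}^WH^*(\cB^L_e)$ as ungraded $W$-modules \cite{L4}.
\item[(S3)] We have $j_{W_L}^WE(\OO_L^\vee)=E(\Ind\OO_L^\vee)$ \cite{LS}.
\end{enumerate}

\subsection{Cells}
Two-sided cells are ordered so that the cell of the identity is the largest. The Kazhdan--Lusztig basis $(C_w)$ of a group algebra is normalized so that $C_w$ kills the trivial representation for $w\ne1$.

An irreducible representation $F$ of $W_y$ belongs to a two-sided cell $\bc(F)$, and some $C_w$ with $w\in\bc(F)$ acts nontrivially on $F$. Let $\omega(F)$ be the special orbit of $\frg_y$ attached to the family of $F\otimes\sgn$. The order on cells agrees with the closure order on special orbits \cite{BV,G}. Together with \cite[Chapters 4 and 5]{L1} and \cite{LS}, this gives the following.
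\begin{enumerate}
\item[(C1)] We have $\omega(F_x)\ge x$. If $x\le\omega(F)$, then $\bc(F)\le\bc(F_x)$.
\item[(C2)] Let $F'$ be an irreducible representation of a parabolic subgroup $W'\subset W_y$. Every constituent $F$ of $\Ind_{W'}^{W_y}F'$ has $\omega(F)\le\Ind\omega(F')$, with equality for at least one $F$.
\end{enumerate}

Let $W_a=W\ltimes\ZZ\Phi^\vee$. Lusztig's bijection $\bc\mapsto\OO^\vee(\bc)$, from the two-sided cells of $W_a$ to $\cN^\vee$, is an isomorphism of posets \cite[Theorem 4]{B}. It has the following properties \cite{L2,L3}.
\begin{enumerate}
\item[(C3)] Regard an irreducible representation $E$ of $W$ as a $W_a$-module. If $w\in\bc$ and $C_w$ acts nontrivially on $E$, then $\supp(E)\le\OO^\vee(\bc)$.
\item[(C4)] Let $y$ lie in the closed fundamental alcove, and identify $W_y$ with the stabilizer of $y$ in $W_a$. If $F$ is special and $\bc$ is the cell of $W_a$ containing $\bc(F)$, then $E(\OO^\vee(\bc))=j_{W_y}^WF$.
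\end{enumerate}

The next lemma is known; compare \cite{AA} and \cite{CMO}.

\begin{lemma}\label{l:bound}
Let $E$ be an irreducible representation of $W$, and let $F$ be a constituent of $E|_{W_y}$. If $x\le\omega(F)$, then $\supp(E)\le D(y,x)$.
\end{lemma}
\begin{proof}
After conjugating by $W_a$, we may assume that $y$ lies in the closed fundamental alcove. Let $\bc$ and $\bc_x$ be the cells of $W_a$ containing $\bc(F)$ and $\bc(F_x)$. Some $C_w$ with $w\in\bc(F)$ acts nontrivially on $F$, hence on $E$. So $\supp(E)\le\OO^\vee(\bc)$ by (C3). We have $\bc\le\bc_x$ by (C1), and $\OO^\vee(\bc_x)=D(y,x)$ by (C4).
\end{proof}

\begin{cor}\label{c:mono}
If $x\le x_1$ in $\frg_y$, then $D(y,x)\ge D(y,x_1)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{l:bound} to $E=E(D(y,x_1))$ and $F=F_{x_1}$.
\end{proof}

\subsection{Parabolic subalgebras}
Let $P=LN$ be a parabolic subgroup of $G$. Intersecting $\frl(\frf)$ and $\frn(\frf)$ with $\frg_y$ gives a parabolic subalgebra $\frl_y\oplus\frn_y$ of $\frg_y$. The Weyl group of $\frl_y$ is $W_y\cap W_L$, because $W_L$ is the pointwise stabilizer of a subspace of $\cA$.

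For a nilpotent orbit $\OO_L$ of $\frl_y$, the closure of the induced orbit is
\begin{equation}\label{eq:ind}
\overline{\Ind\OO_L}=G_y\cdot(\overline{\OO_L}+\frn_y).
\end{equation}

\begin{lemma}\label{l:par}
Let $x\in\frg_y$ be nilpotent.
\begin{enumerate}
\item If $x\in x_L+\frn_y$ with $x_L\in\frl_y$, then $D(y,x)\ge\Sat D^L(y,x_L)$.
\item Suppose that $D(y,x)\ge\Sat\OO_L^\vee$ for a nilpotent orbit $\OO_L^\vee$ of $\frl^\vee$. After conjugating $(y,x)$ by $W$, and then $x$ by $G_y$, we have $x\in x_L+\frn_y$ with $x_L\in\frl_y$ nilpotent and $D^L(y,x_L)\ge\OO_L^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $E_L=E(D^L(y,x_L))$. Its restriction to $W_y\cap W_L$ contains $F_{x_L}$. By (C2), (C1) and \eqref{eq:ind}, the representation $\Ind_{W_y\cap W_L}^{W_y}F_{x_L}$ has a constituent $F$ with
\[
\omega(F)=\Ind\omega(F_{x_L})\ge\Ind x_L\ge x .
\]
By the Mackey formula, $F$ occurs in $E|_{W_y}$ for some constituent $E$ of $\Ind_{W_L}^WE_L$. By (S1) and (S2), $\supp(E)\ge\Sat D^L(y,x_L)$. By Lemma \ref{l:bound}, $\supp(E)\le D(y,x)$.

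(2) Put $E=E(D(y,x))$, so that $E|_{W_y}$ contains $F_x$. Let $e\in\OO_L^\vee$. By (S1), $E$ occurs in $H^*(\cB_e)$. By (S2) and (S1) for $L$, it occurs in $\Ind_{W_L}^WE_L$ for some irreducible $E_L$ with $\supp(E_L)\ge\OO_L^\vee$.

Apply the Mackey formula. After conjugating $(y,x)$ by $W$, we find a constituent $F'$ of $E_L|_{W_y\cap W_L}$ such that $F_x$ occurs in $\Ind_{W_y\cap W_L}^{W_y}F'$. By (C1) and (C2),
\[
x\le\omega(F_x)\le\Ind\omega(F').
\]
By \eqref{eq:ind}, we may conjugate $x$ into $x_L+\frn_y$ with $x_L\le\omega(F')$. Lemma \ref{l:bound} for $L$ now gives $D^L(y,x_L)\ge\supp(E_L)\ge\OO_L^\vee$.
\end{proof}

\subsection{Subalgebras of full rank}
We say that $(y,x)$ is \emph{elliptic} if $\Phi_y$ has the same rank as $\Phi$ and $x$ is distinguished in $\frg_y$. The next lemma says that an elliptic pair gives a large orbit.

\begin{lemma}\label{l:large}
Let $(y,x)$ be elliptic, and let $\OO'$ be the orbit of $x$ in $\frg$. Let $\OO^\vee\in\cN^\vee$ be distinguished. If $\OO'\le d(\OO^\vee)$, then $\OO'=d(\OO^\vee)$.
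\end{lemma}
\begin{proof}
We may work over $\CC$ and assume that $\frg$ is simple. Then $\frg_y$ is semisimple, and it is the centralizer of the element $s=\exp(2\pi iy)$, which has finite order.

\emph{Type $A$.} Here $\frg_y=\frg$, so $\OO'$ is regular, while $d(\OO^\vee)=0$. The hypothesis never holds.

\emph{Types $B$, $C$, $D$.} Let $V$ be the standard module. Decompose it into the multiplicity spaces $M_\xi$ of the eigenvalues of $s$, as in \cite[\S3]{YY}. Each pair $\xi\ne\xi^{-1}$ contributes a factor $\mathfrak{gl}(M_\xi)$ to $\frg_y$, so $V=M_1\oplus M_{-1}$.

On each of these two spaces, the Jordan blocks of $x$ have distinct sizes. The sizes are even in type $C$ and odd in types $B$ and $D$. If $\ell$ is the largest size, then
\begin{equation}\label{eq:dim}
\dim V\le2\bigl(\ell+(\ell-2)+\cdots\bigr)\le(\ell+1)^2/2 .
\end{equation}

Let the partition of $\OO^\vee$ have $m$ parts. They are distinct and of equal parity. The partition of $d(\OO^\vee)$ is obtained by transposing, then adding one box (type $B$) or removing one box (type $C$), and then collapsing. So its largest part is at most $m+1$ in type $B$, and at most $m$ in types $C$ and $D$. Since $\OO'\le d(\OO^\vee)$, the same bounds hold for $\ell$.
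\begin{itemize}
\item In type $D$, $m$ is even, so $\ell\le m-1$. Then $m^2\le\dim V\le m^2/2$, which is impossible.
\item In type $C$, $m$ is odd, so $\ell\le m-1$. Then $m^2\le\dim V+1\le m^2/2+1$. This forces $m=1$ and $V=0$, which is impossible.
\item In type $B$, we get $m(m+1)+1\le\dim V\le(m+2)^2/2$, so $m\le2$. If $m=1$, then $\ell=1$, contradicting \eqref{eq:dim}. If $m=2$, then $\dim V=7$, $\OO'=(3,3,1)$ and $\OO^\vee=(4,2)$. But $d(\OO^\vee)=(3,1^4)$ does not dominate $\OO'$.
\end{itemize}
So again the hypothesis never holds.

\emph{Exceptional types.} Choose an $\mathfrak{sl}_2$-triple through $x$ in $\frg_y$, and let $\frq$ be its centralizer in $\frg$. Then $s$ acts on $\frq$, and $\frq^s=0$ because $(y,x)$ is elliptic. An automorphism of finite order of a nonzero semisimple Lie algebra has nonzero fixed vectors. Hence $\frq$ is abelian.

The following data are taken from \cite[\S13.1, \S13.4]{C}. Row (a) gives the orbit of least dimension with abelian $\frq$. Row (b) gives the distinguished orbit that lies below all other distinguished orbits. Row (c) gives the dual of the orbit in row (b).
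\[
\begin{array}{c|ccccc}
 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{(a)} & G_2(a_1) & F_4(a_3) & D_4(a_1) & A_4+A_1 & E_8(a_7)\\
\dim & 10 & 40 & 58 & 104 & 208\\ \hline
\text{(b)} & G_2(a_1) & F_4(a_3) & E_6(a_3) & E_7(a_5) & E_8(a_7)\\ \hline
\text{(c)} & G_2(a_1) & F_4(a_3) & A_2 & D_4(a_1) & E_8(a_7)\\
\dim & 10 & 40 & 42 & 94 & 208
\end{array}
\]
Since $d$ reverses order, $d(\OO^\vee)$ lies below the orbit in row (c). Therefore $\dim\OO'\ge\dim d(\OO^\vee)$, and the lemma follows.
\end{proof}

\section{General case}\label{s:general}

\subsection{Semilinear automorphisms}\label{ss:semi}
For $y\in\cA$, give $aX_\alpha$ the depth $\val(a)+\alpha(y)$, and give elements of $\frt(K)$ their valuation as depth. Let $\frg(K)_{y,r}$ and $\frg(K)_{y,r+}$ be the Moy--Prasad lattices spanned by such elements of depth $\ge r$ and $>r$. Sending $\varpi^{-\alpha(y)}X_\alpha$ to $X_\alpha$, for $\alpha\in\Phi_y$, identifies $\frg(K)_{y,0}/\frg(K)_{y,0+}$ with $\frg_y$. We call the image in $\frg_y$ of an element of $\frg(K)_{y,0}$ its \emph{reduction at $y$}. The reduction of a nilpotent element is nilpotent.

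Suppose that $y=\lambda/n$, with $\lambda\in X_*(T)$ and $n$ invertible in $\frf$. Let $K'=K(u)$ with $u^n=\varpi$. Let $\zeta$ be the automorphism $u\mapsto\zeta_nu$ of $K'/K$, where $\zeta_n$ is a primitive $n$-th root of unity. Put $s=\lambda(\zeta_n)$, and let
\[
\theta=\Ad(s)^{-1}\circ\zeta ,
\]
a semilinear automorphism of $\frg(K')$. Then
\begin{equation}\label{eq:theta}
\Ad(\lambda(u)):\frg(K)\xrightarrow{\ \sim\ }\frg(K')^\theta ,
\end{equation}
and this isomorphism turns depth at $y$ into valuation. In particular, it identifies $\frg(K)_{y,j/n}/\frg(K)_{y,j/n+}$ with the $\zeta_n^j$-eigenspace of $\Ad(s)$ on $\frg(\frf)$. Moving $y$ in $\cA$ amounts to changing $\theta$.

\subsection{Lifting of orbits}\label{ss:lift}
We use the following facts, for $G$ and for its Levi subgroups. They are due to Barbasch--Moy \cite{BaM}, DeBacker \cite[\S\S4--5]{D} and Okada \cite{O}. Let $x\in\frg_y$ be nilpotent.
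\begin{enumerate}
\item[(L1)] An $\mathfrak{sl}_2$-triple through $x$ in $\frg_y$ lifts to a triple $(e,h,f)$ in $\frg(K)_{y,0}$. The orbit $\cL_y(x)$ of $e$ does not depend on the choices. Every element with reduction $x$ is $G(K)$-conjugate to some $e+z$ with $z\in\frg(K)_{y,0+}$ and $[f,z]=0$.
\item[(L2)] An orbit $\cO\in\cN(K)$ contains an element with reduction $x$ at $y$ if and only if $\cL_y(x)\le\cO$. In that case, either $\cO=\cL_y(x)$ or $\dim\cO>\dim\cL_y(x)$.
\item[(L3)] Every orbit in $\cN(K)$ equals $\cL_y(x)$ for some $y\in\cA$ and some $x$ distinguished in $\frg_y$.
\item[(L4)] The geometric orbit containing $\cL_y(x)$ is the orbit of $x$ in $\frg$, and $d_S(\cL_y(x))=D(y,x)$.
\end{enumerate}

For $K=\CC\lr{t}$ we take the last formula as the definition of $d_S$. To see that it makes sense, move $y$ to a rational point of its facet. Under \eqref{eq:theta}, the orbit $\cL_y(x)$ is the orbit of the constant loop $x$. By Galois descent, it determines the geometric orbit of $x$ and the class of $s$ in the component group of the centralizer of $x$. By \cite{S}, $D(y,x)$ depends only on these data.

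We also use an inequality of Achar \cite[\S2]{A}: if $\OO$ is the geometric orbit containing $\cO$, then
\begin{equation}\label{eq:achar}
d_S(\cO)\le d(\OO).
\end{equation}

\begin{lemma}\label{l:levi}
Let $M$ be a Levi subgroup, and let $e\in\frm(K)$ be nilpotent. Then $d_S(e)=\Ind d_S^M(e)$.
\end{lemma}
\begin{proof}
Write the $M(K)$-orbit of $e$ as $\cL_y^M(x)$. Translating $y$ along the center of $M$ does not change the lattices $\frm(K)_{y,r}$. After a generic translation we have $\Phi_y\subset\Phi_M$. A lift of a triple for $M$ is then also a lift for $G$, so $e\in\cL_y(x)$. The formula follows from \eqref{eq:D}, the transitivity of $j$, and (S3).
\end{proof}

\subsection{Parabolic induction}
Our first reduction treats the case in which $d_S(\cO)$ meets a proper Levi subalgebra of $\frg^\vee$. Fix a parabolic subgroup $P=LN$ and a nilpotent orbit $\OO_L^\vee$ of $\frl^\vee$.

\begin{prop}\label{p:first}
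Assume that $d_S^L$ reverses order. For $\cO\in\cN(K)$, the following are equivalent.
\begin{enumerate}
\item $d_S(\cO)\ge\Sat\OO_L^\vee$.
\item $\cO$ lies in the closure of the orbit of some $e\in e_L+\frn(K)$, where $e_L\in\frl(K)$ is nilpotent and $d_S^L(e_L)\ge\OO_L^\vee$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\cO=\cL_y(x)$.

Assume (1). By Lemma \ref{l:par}(2), we may suppose that $x\in x_L+\frn_y$ with $D^L(y,x_L)\ge\OO_L^\vee$. Lift $x_L$ to an element $e_L\in\cL^L_y(x_L)$, and lift $x-x_L$ to an element of $\frn(K)\cap\frg(K)_{y,0}$. The sum $e$ of the two lifts is nilpotent and has reduction $x$. By (L2), $\cO$ lies in the closure of the orbit of $e$. This proves (2).

Assume (2). By (L2), some conjugate $\Ad(g)e$ has reduction $x$ at $y$. Use the Iwasawa decomposition to write $g=g_0\dot w\,q$, where $g_0$ lies in the parahoric subgroup of $y$, $\dot w\in N_G(T)(K)$ and $q\in P(K)$.

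Replace $e$ by $\Ad(q)e$, which changes $e_L$ only by $L(K)$-conjugation. Transport $(y,x)$ by $(g_0\dot w)^{-1}$, which keeps $y$ in $\cA$ and does not change $\cL_y(x)$. We may then assume that $e$ itself has reduction $x$ at $y$.

The lattice $\frg(K)_{y,0}$ is compatible with the root space decomposition. So $e_L\in\frl(K)_{y,0}$, and its reduction $x_L$ satisfies $x\in x_L+\frn_y$. By (L2) for $L$, the orbit $\cL_y^L(x_L)$ lies in the closure of the $L(K)$-orbit of $e_L$. Since $d_S^L$ reverses order,
\[
D^L(y,x_L)\ge d_S^L(e_L)\ge\OO_L^\vee .
\]
Lemma \ref{l:par}(1) now gives $d_S(\cO)=D(y,x)\ge\Sat\OO_L^\vee$.
\end{proof}

\subsection{Moving $y$}
Our second reduction treats the case in which $\cO'$ meets a proper Levi subalgebra $\frm$. We can then move $y$ along the center of $M$ without disturbing $\cO'$. We do so until a nonconstant term of a nearby element of $\cO$ becomes constant. Moving the point $y$ in this manner is a familiar device from \cite{D}.

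\begin{prop}\label{p:second}
Assume that $d_S^M$ reverses order for all proper Levi subgroups $M$. Let $\cO'=\cL_y(x)$, where $\Phi_y$ has smaller rank than $\Phi$, and let $\cO'\le\cO$. Then at least one of the following holds.
\begin{enumerate}
\item $d_S(\cO')\ge d_S(\cO)$.
\item There is an orbit $\cO''\le\cO$ with $\dim\cO''>\dim\cO'$ and $d_S(\cO')\ge d_S(\cO'')$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be the Levi subgroup with roots $\Phi\cap\QQ\Phi_y$, and let $A$ be its connected center. Then $M\ne G$ and $\frm_y=\frg_y$. Lift a triple $(x,\bar h,\bar f)$ to a triple $(e',h,f)$ in $\frm(K)_{y,0}$. By (L1) and (L2), the orbit $\cO$ contains an element
\[
e=e'+z,\qquad z\in\frg(K)_{y,0+},\quad[f,z]=0 .
\]
Write $z=\sum_\beta z_\beta$ according to the weights of $A$. Each $z_\beta$ lies in $\frg(K)_{y,0+}$. Each also commutes with $f$, because $A$ centralizes $f$.

Suppose first that $z=z_0$. Then $e\in\frm(K)$ has reduction $x$. By (L2) for $M$, the element $e'$ lies in the closure of the $M(K)$-orbit of $e$. Hence $d_S^M(e')\ge d_S^M(e)$, and Lemma \ref{l:levi} gives (1).

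Suppose now that $z_\beta\ne0$ for some $\beta\ne0$. For $\tau\in X_*(A)\otimes\RR$, replacing $y$ by $y+\tau$ adds $\beta(\tau)$ to the depth of $z_\beta$, and it does not change depths in $\frm(K)$. We can therefore choose $\tau$ so that the least depth of the $z_\beta$ at $y_1=y+\tau$ is exactly $0$.

At $y_1$, the triple $(e',h,f)$ still reduces to $(x,\bar h,\bar f)$, now regarded in $\frg_{y_1}\supset\frm_y$. So $\cO'=\cL_{y_1}(x)$. The reduction of $e$ at $y_1$ is a nilpotent element
\[
x_1=x+\bar z,\qquad\bar z\ne0,\quad[\bar f,\bar z]=0 .
\]
Thus $x_1$ lies in the Slodowy slice at $x$, both in $\frg_{y_1}$ and in $\frg(\frf)$, and $x_1\ne x$. A Slodowy slice contracts to its base point and meets the orbit of that point nowhere else. So $x<x_1$ in both Lie algebras.

Put $\cO''=\cL_{y_1}(x_1)$. Then $\cO''\le\cO$ by (L2), and $\dim\cO''>\dim\cO'$ by (L4). Finally, Corollary \ref{c:mono} gives
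\[
d_S(\cO')=D(y_1,x)\ge D(y_1,x_1)=d_S(\cO'').\qedhere
\]
\end{proof}

We can now combine the two reductions with Lemma \ref{l:large}.

\begin{theorem}\label{th:main}
Let $G$ be a split connected reductive group over $K$.
\begin{enumerate}
\item If $\cO'\le\cO$ in $\cN(K)$, then $d_S(\cO')\ge d_S(\cO)$.
\item Let $P=LN$ be a parabolic subgroup, and let $\OO_L^\vee$ be a nilpotent orbit of $\frl^\vee$. The union of the orbits $\cO$ with $d_S(\cO)\ge\Sat\OO_L^\vee$ is the closure of
\[
G(K)\cdot\bigl(\{e_L\in\frl(K)\text{ nilpotent}\mid d_S^L(e_L)\ge\OO_L^\vee\}+\frn(K)\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\cN(K)$ is finite, part (2) follows from Proposition \ref{p:first} and part (1) for $L$.

We prove (1) by induction on the semisimple rank of $G$, the case of a torus being trivial. For fixed $G$ and $\cO$, we use descending induction on $\dim\cO'$. By (L3), write $\cO'=\cL_y(x)$ with $x$ distinguished in $\frg_y$.

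\emph{Case 1: $d_S(\cO)$ is not distinguished.} Then $d_S(\cO)=\Sat\OO_L^\vee$ for a proper Levi subgroup $L$. The orbit $\cO$ satisfies condition (1) of Proposition \ref{p:first}, hence also condition (2). Condition (2) passes from $\cO$ to $\cO'$. Therefore $d_S(\cO')\ge\Sat\OO_L^\vee=d_S(\cO)$.

\emph{Case 2: $\Phi_y$ has smaller rank than $\Phi$.} Apply Proposition \ref{p:second}. Its first alternative is the desired inequality. In its second alternative, the descending induction gives $d_S(\cO')\ge d_S(\cO'')\ge d_S(\cO)$.

\emph{Case 3: $d_S(\cO)$ is distinguished and $(y,x)$ is elliptic.} Let $\OO'$ and $\OO$ be the geometric orbits containing $\cO'$ and $\cO$. By \eqref{eq:achar},
\[
\OO'\le\OO\le d(d(\OO))\le d(d_S(\cO)).
\]
By (L4) and Lemma \ref{l:large}, the two ends are equal. So $\dim\cO'=\dim\cO$, and (L2) gives $\cO'=\cO$.
\end{proof}

The converse of part (1) is false, since distinct orbits in one geometric orbit are never comparable. Part (2) does give exact criteria, of which the simplest is the following.

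\begin{cor}\label{c:nil}
An orbit $\cO\in\cN(K)$ lies in the closure of $G(K)\cdot\frn(K)$ if and only if the closure of $d_S(\cO)$ contains the regular nilpotent orbit of $\frl^\vee$.
\end{cor}
\begin{proof}
By \eqref{eq:D}, the orbit $D^L(y,x)$ is regular if and only if $F_x$ is trivial, that is, if and only if $x=0$. Now apply Theorem \ref{th:main}(2) with $\OO_L^\vee$ regular.
\end{proof}

\begin{exam}
In type $G_2$, the nilradicals of both maximal parabolic subalgebras have the subregular orbit as Richardson orbit. If the roots of $L$ are short, then the regular orbit of $\frl^\vee$ saturates to $A_1$. All three subregular orbits in $\cN(K)$ then lie in the closure of $G(K)\cdot\frn(K)$. If the roots of $L$ are long, then it saturates to $\widetilde A_1$, and the orbit lifted from $\Phi_y=A_2$ is excluded.
\end{exam}

\section{Loop Lie algebras and wavefront sets}\label{s:app}

\subsection{The case $K=\CC\lr{t}$}
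Let $G$ be a complex adjoint group, let $\zeta_n=e^{2\pi i/n}$, and let $s\in G$ satisfy $s^n=1$. Let $G_0$ be the connected centralizer of $s$, and let $\frg_1$ be the $\zeta_n$-eigenspace of $\Ad(s)$. For classical $G$, the space $\frg_1$ consists of representations of a cyclic quiver, possibly with involution \cite{YY}.

A nilpotent $x\in\frg_1$ lies in a triple $(x,h,f)$ with $\Ad(s)h=h$ and $\Ad(s)f=\zeta_n^{-1}f$. The element $s_x=s\exp(-\pi ih/n)$ centralizes $x$. Let $\delta(x)\in\cN^\vee$ be the Sommers dual of the pair formed by $x$ and the class of $s_x$.

\begin{cor}
If $x'\in\overline{G_0\cdot x}$, with $x\in\frg_1$ nilpotent, then $\delta(x')\ge\delta(x)$.
\end{cor}
\begin{proof}
Write $s=\lambda(\zeta_n)$, and use the notation of \S\ref{ss:semi}. The element $ux$ is fixed by $\theta$, so by \eqref{eq:theta} it defines an orbit $\cO_x\in\cN(K)$. This orbit depends only on $G_0\cdot x$.

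We first compute $d_S(\cO_x)$. After conjugating by $G_0$, we may assume that $h\in\frt$. The triple $(ux,h,u^{-1}f)$ corresponds to a triple in $\frg(K)$. Its members have depth $0$ at $y_1=\lambda/n-h/2n$, and they reduce there to $(x,h,f)$. So $\cO_x=\cL_{y_1}(x)$. Since $\exp(2\pi iy_1)=s_x$, we get $d_S(\cO_x)=\delta(x)$.

By the curve criterion for closures, there is $g(t)\in G_0(K)$ with $\Ad(g(t))x\in x'+t\frg_1[[t]]$. The elements $g(t^N)$ are fixed by $\theta$, and $\Ad(g(t^N))(ux)$ tends to $ux'$ as $N\to\infty$. So $\cO_{x'}\le\cO_x$, and Theorem \ref{th:main} applies.
\end{proof}

\subsection{The $p$-adic case}
Let $G$ be defined over the $p$-adic field $k$ and split over $K$. Following \cite{O}, write $\cO'\le_A\cO$ if the geometric orbits satisfy $\OO'\le\OO$ and $d_S(\cO')\ge d_S(\cO)$. Let $[\cO]$ be the class of $\cO$ for the associated equivalence relation. Theorem \ref{th:main} says that $\cO\mapsto[\cO]$ preserves order.

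Let $X$ be an irreducible smooth representation of $G(k)$ of depth zero. Let $\Sigma_1\subset\cN(K)$ be the set of orbits containing a $G(k)$-orbit whose coefficient in the local character expansion of $X$ is nonzero. Let $\Sigma_2\subset\cN(K)$ be the set of lifts of the wavefront orbits of the parahoric restrictions of $X$. The canonical unramified wavefront set $\WF(X)$ is defined as the set of maximal classes $[\cO]$ with $\cO\in\Sigma_2$. Part (1) below was stated in \cite{O} conditionally on the conjecture.

\begin{cor}
\begin{enumerate}
\item $\WF(X)$ is the set of maximal classes $[\cO]$ with $\cO\in\Sigma_1$.
\item Suppose that $G$ is split over $k$, and that $X$ is Iwahori-spherical with real infinitesimal character. Let $\OO^\vee$ be the nilpotent orbit in the Langlands parameter of the Aubert--Zelevinsky dual of $X$. Then $d_S(\cO)\ge\OO^\vee$ for all $\cO\in\Sigma_1$, with equality for some $\cO$.
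\end{enumerate}
\end{cor}
\begin{proof}
By the first main theorem of \cite{O}, the finite sets $\Sigma_1$ and $\Sigma_2$ have the same maximal elements for the closure order. Since $\cO\mapsto[\cO]$ preserves order, their images have the same maximal elements. This proves (1).

In the situation of (2), it is shown in \cite{CMO} that $\WF(X)$ consists of a single class, whose Sommers dual is $\OO^\vee$. By (1), this class is the largest element of the image of $\Sigma_1$.
\end{proof}

\end{document}
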